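\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V^{(2)}}
\newcommand{\U}{\mathcal U}
\newcommand{\vac}{\mathbf 1}
\newcommand{\hf}{\tfrac12}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a duality]{A short proof of the duality between the vertex superalgebras $L_{-3/2}(\mathfrak{osp}(1\vert 2))$ and $\mathcal V^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be the simple small $N=4$ superconformal vertex algebra of central charge $-9$. Adamovi\'c and Wang proved that each of $\V$ and $L_{-3/2}(\mathfrak{osp}(1\vert2))$ is an irreducible module for the other, and that the two algebras have the same decomposition over $\widehat{\mathfrak{sl}}(2)$.

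We derive these results directly from the $N=4$ commutation relations. We show that $L_{-3/2}(\mathfrak{osp}(1\vert2))$ is the space $\V$ with vertex operators $Y(e^{-zQ}v,z)$, where $Q$ is a locally nilpotent derivation. This gives the duality, and also an isomorphism between the two categories of modules. We then prove the decomposition by an elementary count of singular vectors, without assuming it for either algebra. Neither argument uses free fields. As a supplement, we recover the description of $L_{-3/2}(\mathfrak{osp}(1\vert2))$ as the kernel of a screening operator.
\end{abstract}

\maketitle

\section{Introduction}

Several logarithmic vertex algebras carry an action of $SL(2)$ whose fixed points form a Virasoro or an affine vertex algebra. The triplet algebras (cf.\ \cite{AM}) and their affine analogues $\mathcal V^{(p)}$ (cf.\ \cite{A16}, \cite{ACGY}) are of this kind. The algebra $\V$ is the simple small $N=4$ superconformal vertex algebra of central charge $-9$. By \cite[Theorem 2.5]{CGL} and \cite[Theorem 1]{ACGY},
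\begin{equation}\label{dec-intro}
\V\cong\bigoplus_{n=0}^{\infty}(n+1)\,L^{\mathfrak{sl}(2)}_{-3/2}(n\omega_1)
\end{equation}
as an $\widehat{\mathfrak{sl}}(2)$--module. Both proofs of \eqref{dec-intro} start from the free-field realization in \cite{A16}.

Let $\g=\mathfrak{osp}(1\vert2)$. The level $-3/2$ is critical for $\g$. Adamovi\'c and Wang \cite{AW} found that $L_{-3/2}(\g)$ is in duality with $\V$: each algebra is an irreducible module for the other, with explicitly given fields \cite[Theorem 5.1]{AW}. They also showed that $L_{-3/2}(\g)$ is the kernel of a screening operator and has the decomposition \eqref{dec-intro} \cite[Theorem 4.5]{AW}.

Their proof first establishes a duality between the symplectic fermions and a subalgebra $\overline F$ of the $bc$ system. It then transfers this duality through free-field realizations of $\V$ and $L_{-3/2}(\g)$, which have to be identified with the simple algebras. That identification and the decomposition rest on the Virasoro structure of the symplectic fermions and on the screening kernels computed in \cite{ACGY}.

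Here we work on the single vector space $\V$, and use only its defining relations, its simplicity and the Sugawara construction. Let $Q$ be the derivation of $\V$ which belongs to the outer $\mathfrak{sl}(2)$ and satisfies $QG^+=\overline G^+$, $Q\overline G^+=0$. We prove the following.
\begin{itemize}
\item The space $\V$ with the vertex operators $Y(e^{-zQ}v,z)$ is a vertex superalgebra isomorphic to $L_{-3/2}(\g)$ (Theorem \ref{iso}). The duality, with the formulas of \cite{AW}, follows at once (Theorem \ref{duality}).
\item The $\widehat{\mathfrak{sl}}(2)$--singular vectors of weight $n\omega_1$ in $\V$ correspond to the symmetric $n$--linear forms on $\C^2$ (Proposition \ref{sing}). This gives \eqref{dec-intro} for both algebras (Theorem \ref{dec}).
\end{itemize}
Free fields appear only in Section \ref{sec-screening}, where we give a separate proof of the screening description. Nothing else depends on that section.

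Several ingredients come from earlier work. The formula $x(z)=G^+(z)-z\overline G^+(z)$ and the relation $L_{sug}(-1)=D+Q$ were discovered in \cite{AW}, and we take them as our starting point. The equality of the two Virasoro vectors in Lemma \ref{sug} is known from \cite{A16} (see also \cite{AKMPP}). Changing vertex operators by a $z$--dependent automorphism is a familiar device. It occurs in Li's work on pseudoautomorphisms \cite{Li}, and as a gauge transformation in the work of Feigin and Lentner \cite{FL} and of Iwane \cite{Iw}. In the language of \cite{FL}, Lemma \ref{twist} describes the fibre over a constant nilpotent connection. We include the short proofs of both lemmas. Our contribution is the identification of this twist of $\V$ with $L_{-3/2}(\g)$, and the count of singular vectors.

\section{Vertex superalgebras $L_{-3/2}(\mathfrak{osp}(1\vert2))$ and $\mathcal V^{(2)}$}

For vertex superalgebras and their modules we follow \cite{K}, \cite{LL}. We write $Y(v,z)=\sum_n v_nz^{-n-1}$ and denote the translation operator by $D$. Modules are not required to be graded, and all brackets are superbrackets. Throughout the paper $k=-3/2$.

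\subsection{Affine vertex superalgebra $L_k(\g)$}
The even part $\g_0\cong\mathfrak{sl}(2)$ of $\g$ has the standard basis $e,h,f$. The odd part $\g_1$ has a basis $x,y$ with
\begin{gather*}
[h,x]=x,\quad [h,y]=-y,\quad [e,y]=-x,\quad [f,x]=-y,\quad [e,x]=[f,y]=0,\\
[x,x]=2e,\quad [x,y]=h,\quad [y,y]=-2f.
\end{gather*}
The invariant form is normalized by $(e,f)=1$, $(h,h)=2$, $(x,y)=-(y,x)=2$. The relations of $\hg$ at level $k$ are
\begin{equation}\label{aff}
[a(m),b(n)]=[a,b](m+n)+mk(a,b)\delta_{m+n,0}.
\end{equation}
The universal affine vertex superalgebra $V^k(\g)$ is graded by $\deg a(m)=-m$, and $L_k(\g)$ is its quotient by the maximal proper graded ideal.

Since $2(k+2)=1$, the Sugawara vector of $\g_0$ is
$$\omega_{sug}=\big(e(-1)f(-1)+f(-1)e(-1)+\hf h(-1)^2\big)\vac .$$
Let $L_{sug}(m)=(\omega_{sug})_{m+1}$. On a vector annihilated by the positive modes of $\g_0$, the operator $L_{sug}(0)$ acts as the Casimir element $ef+fe+\hf h^2$. The value of this element for the highest weight $n\omega_1$ is
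$$\Delta_n=\frac{n(n+2)}2 .$$

\subsection{The $N=4$ vertex superalgebra $\V$}
Let $E=\C\xi\oplus\C\eta$, with the skew form $\epsilon$ such that $\epsilon(\xi,\eta)=1$. The small $N=4$ algebra of central charge $6k=-9$ is generated by a Virasoro vector $\omega$ of that central charge, with modes $L(m)$, by currents $t\in\g_0$ of level $k$, and by odd vectors $a^u=a\otimes u\in\g_1\otimes E$. The vectors $t$ and $a^u$ are primary of weights $1$ and $3/2$. If $Y(a^u,z)=\sum_{r\in\frac12+\Z}a^u(r)z^{-r-3/2}$, the remaining relations are
\begin{align}
[t(m),a^u(r)]&=[t,a]^u(m+r),\label{tG}\\
[a^u(r),b^v(s)]&=\frac{\epsilon(u,v)}2\Big((a,b)L(r+s)+(r-s)[a,b](r+s)+k(a,b)(r^2-\tfrac14)\delta_{r+s,0}\Big).\label{GG}
\end{align}
These are the usual relations (cf.\ \cite{K}, \cite[Section 5]{A16}) for
$$G^+=x^\xi,\qquad G^-=-y^\xi,\qquad \overline G^+=x^\eta,\qquad \overline G^-=y^\eta .$$
Let $\mathcal A$ be the associative algebra generated by the modes subject to all these relations.

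By definition, $\V$ is the simple quotient of the corresponding universal vertex superalgebra. We abbreviate it to $V$. Thus $V$ is an irreducible $\mathcal A$--module. It is $\hf\Z_{\ge0}$--graded by $L(0)$, its weight spaces are finite-dimensional, and the weight zero space is $\C\vac$.

The relations are $SL(E)$--invariant, so $SL(E)$ acts on $V$ by automorphisms which fix $\omega$ and the currents. Hence $\mathfrak{sl}(E)$ acts by derivations which preserve the weight spaces. We shall use
$$Q:\ \xi\mapsto\eta,\ \eta\mapsto0,\qquad\qquad H:\ \xi\mapsto\xi,\ \eta\mapsto-\eta .$$
On $V$, the derivation $Q$ is locally nilpotent and $H$ is semisimple. Let $\U\subset V$ be the vertex subalgebra generated by $\g_0$.

\begin{lemma}\label{sug} We have:
\begin{itemize}
\item[(1)] If $w\in V$ has positive conformal weight and is annihilated by all $t(m)$ and $a^u(r)$ with $m,r>0$, then $w=0$.
\item[(2)] $\omega=\omega_{sug}$ in $V$.
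\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{GG}, also $L(m)w=0$ for $m>0$. The PBW theorem gives $\vac\notin\mathcal Aw$, so $w=0$.

(2) Let $g$ be one of the vectors $t$, $a^u$. Since $\Delta_1=3/2$, the vector $g$ is primary of the same weight for $\omega$ and $\omega_{sug}$. So $(\omega-\omega_{sug})_jg=0$ for all $j\ge1$. Skew-symmetry gives $g_j(\omega-\omega_{sug})=0$ for all $j\geq1$, and (1) applies.
\end{proof}

\section{The duality between $L_{-3/2}(\mathfrak{osp}(1\vert2))$ and $\mathcal V^{(2)}$}

In this section we put the vertex superalgebra structure of $L_k(\g)$ on the space $V$, and read off the duality.

\subsection{Twisting by a derivation}

\begin{lemma}\label{twist}
Let $R$ be an even, locally nilpotent derivation of a vertex superalgebra $(W,Y,\vac)$. For a $W$--module $(M,Y_M)$, and in particular for $M=W$, set
$$Y_M^R(v,z)=Y_M(e^{zR}v,z).$$
Then $W^R=(W,Y^R,\vac)$ is a vertex superalgebra with translation operator $D+R$. Moreover, $(M,Y_M)\mapsto(M,Y^R_M)$ is an isomorphism from the category of $W$--modules to the category of $W^R$--modules.
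\end{lemma}

\begin{proof}
Since $e^{zR}v$ is a polynomial in $z$, each $Y^R_M(v,z)$ is a field. We have $Y^R_M(\vac,z)=\mathrm{Id}$ and $Y^R(v,z)\vac=v+z(D+R)v+\cdots$.

Apply the Jacobi identity for $Y_M$ to $e^{z_1R}v$ and $e^{z_2R}w$. The two terms containing products of fields become the corresponding terms for $Y_M^R$. The third term is
$$z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)\,Y_M\big(Y(e^{z_1R}v,z_0)e^{z_2R}w,z_2\big).$$
The delta function allows us to replace $z_1$ by $z_0+z_2$ in the polynomial $e^{z_1R}v$. As $R$ is a derivation,
$$Y(e^{(z_0+z_2)R}v,z_0)e^{z_2R}w=e^{z_2R}\,Y^R(v,z_0)w.$$
This proves the Jacobi identity for $Y^R_M$. Finally, $R$ is also a derivation of $W^R$, and twisting by $-R$ inverts the construction.
\end{proof}

\subsection{The isomorphism and the duality}

\begin{theorem}\label{iso}
There is an isomorphism of vertex superalgebras $L_k(\g)\to V^{-Q}$ such that $t\mapsto t$ for $t\in\g_0$ and $a\mapsto a^\xi$ for $a\in\g_1$.
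\end{theorem}

\begin{proof}
In $V^{-Q}$ the currents $t\in\g_0$ keep their fields. The field of $a^\xi$ becomes $Y(a^\xi,z)-zY(a^\eta,z)$, with modes
\begin{equation}\label{odd}
a(m):=a^\xi(m-\hf)-a^\eta(m+\hf),\qquad a\in\g_1,\ m\in\Z.
\end{equation}
By \eqref{tG}, $[t(m),a(n)]=[t,a](m+n)$. For $a,b\in\g_1$ we use \eqref{GG}. The two terms containing $L(m+n)$ cancel, and we get
\begin{align*}
[a(m),b(n)]&=-[a^\eta(m+\hf),b^\xi(n-\hf)]-[a^\xi(m-\hf),b^\eta(n+\hf)]\\
&=[a,b](m+n)+mk(a,b)\delta_{m+n,0}.
\end{align*}
So \eqref{aff} holds, and there is a homomorphism $\pi:V^k(\g)\to V^{-Q}$ with the stated values.

A $\hg$--submodule of $V$ is invariant under all $L(n)$, by Lemma \ref{sug}(2). It is therefore invariant under
$$2[L(0),a(m)]+2m\,a(m)=a^\xi(m-\hf)+a^\eta(m+\hf),$$
and so under each of the two summands of \eqref{odd}. Thus it is an $\mathcal A$--submodule. Hence $V$ is an irreducible $\hg$--module, $\pi$ is surjective, and $\Ker\pi$ is a maximal ideal.

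The operator $L(0)-\hf H$ annihilates $\vac$ and satisfies $[L(0)-\hf H,a(m)]=-m\,a(m)$ for all $a\in\g$. So $\pi$ maps distinct graded components into distinct eigenspaces, and $\Ker\pi$ is graded. Therefore $V^k(\g)/\Ker\pi=L_k(\g)$.
\end{proof}

Since $Q$ vanishes on $\U$, the theorem identifies $\U$ with the subalgebra of $L_k(\g)$ generated by $\g_0$. We shall see in Theorem \ref{dec} that $\U$ is the simple vertex algebra $L_k(\g_0)$.

\begin{theorem}[{\cite[Theorem 5.1]{AW}}]\label{duality} We have:
\begin{itemize}
\item[(1)] For $v\in L_k(\g)$ write $v(z)=Y_{L_k(\g)}(v,z)$. There is a unique $\V$--module structure $\mathcal Y$ on $L_k(\g)$ such that $\mathcal Y(v,z)=v(z)$ for $v\in\U$ and
\begin{align*}
\mathcal Y(G^+,z)&=x(z)-z\big(\tfrac{d}{dz}x(z)-(L_{sug}(-1)x)(z)\big),\\
\mathcal Y(\overline G^+,z)&=-\tfrac{d}{dz}x(z)+(L_{sug}(-1)x)(z),\\
\mathcal Y(G^-,z)&=-y(z)+z\big(\tfrac{d}{dz}y(z)-(L_{sug}(-1)y)(z)\big),\\
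\mathcal Y(\overline G^-,z)&=-\tfrac{d}{dz}y(z)+(L_{sug}(-1)y)(z).
\end{align*}
This module is irreducible.
\item[(2)] For $v\in\V$ write $v(z)=Y_{\V}(v,z)$. There is a unique $L_k(\g)$--module structure $\mathcal Y'$ on $\V$ such that $\mathcal Y'(v,z)=v(z)$ for $v\in\U$ and
$$\mathcal Y'(x,z)=G^+(z)-z\overline G^+(z),\qquad \mathcal Y'(y,z)=-G^-(z)-z\overline G^-(z).$$
This module is irreducible.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $L_k(\g)$ with $V^{-Q}$, and take $\mathcal Y=Y_V$ and $\mathcal Y'=Y_V^{-Q}$. These are the two adjoint modules, and we have seen that both are irreducible. The formulas in (2) are \eqref{odd}.

By Lemmas \ref{sug}(2) and \ref{twist}, the translation operator of $L_k(\g)$ is $L_{sug}(-1)-Q$. So, in the notation of (1),
$$(Qa)(z)=(L_{sug}(-1)a)(z)-\tfrac d{dz}a(z),\qquad a\in\g_1 .$$
Since $\mathcal Y(v,z)=(e^{zQ}v)(z)$, we have $\mathcal Y(a^\xi,z)=a(z)+z(Qa)(z)$ and $\mathcal Y(a^\eta,z)=(Qa)(z)$. These are the formulas in (1). Uniqueness holds because in each case the listed vectors generate the algebra.
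\end{proof}

\begin{remark}
In the statement of \cite[Theorem 5.1(2)]{AW}, the last term of $\mathcal Y'(y,z)$ is misprinted as $-z\overline G^+(z)$. The proof given there has $-z\overline G^-(z)$, as above.
\end{remark}

\begin{remark}
Lemma \ref{twist} and Theorem \ref{iso} extend the duality to all modules. The categories of $\V$--modules and $L_k(\g)$--modules are isomorphic, by a functor which leaves the underlying $\hg_0$--module unchanged.
\end{remark}

\section{Singular vectors and the decomposition over $L_{-3/2}(\mathfrak{sl}(2))$}

By Theorem \ref{iso}, $L_k(\g)$ and $V$ are the same $\hg_0$--module. In this section we decompose it. For $n\in\Z_{\geq0}$ define
$$M_n=\{w\in V\ \vert\ h(0)w=nw,\ e(0)w=0,\ t(m)w=0\ \text{ for } t\in\g_0,\ m>0\}.$$
This is an $SL(E)$--module. By Lemma \ref{sug}(2), its vectors have conformal weight $\Delta_n$, so $M_0=\C\vac$. By the same lemma, every $\hg_0$--submodule of $V$ is graded by $L(0)$. Considering its lowest weight space, we see that
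\begin{equation}\label{meets}
\text{every non-zero $\hg_0$--submodule of $V$ contains a non-zero vector of some $M_n$.}
\end{equation}

\subsection{Singular vectors}
For $u\in E$ and $w\in M_n$ with $n\geq1$, set $P_uw=y^u(n+\hf)w$.

\begin{lemma}\label{lower}
Let $n\ge1$ and $0\ne w\in M_n$. Then $y^u(r)w=0$ for $r>n+\hf$, and $P_uw\in M_{n-1}$, for all $u\in E$. Moreover, $P_uw\neq0$ for some $u$.
\end{lemma}

\begin{proof}
By Lemma \ref{sug}(1), some $a^u(r)w$ with $r>0$ is non-zero. Take the largest $r$ for which this happens. By \eqref{tG}, the positive modes of $\g_0$ annihilate all the vectors $a^u(r)w$.

Thus $x^u(r)w\in M_{n+1}$. Its conformal weight is $\Delta_n-r<\Delta_{n+1}$, so it is zero. Hence $e(0)y^u(r)w=-x^u(r)w=0$, and $y^u(r)w\in M_{n-1}$ for every $u$. One of these vectors is non-zero, which forces $r=\Delta_n-\Delta_{n-1}=n+\hf$.
\end{proof}

\begin{lemma}\label{commute}
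For $n\geq2$ and $u,v\in E$ we have $P_uP_v=P_vP_u$ on $M_n$.
\end{lemma}

\begin{proof}
Lemma \ref{sug}(2) gives $L(-1)y^v=-2f(-1)x^v-h(-1)y^v$. Apply $y^u(-\hf)$, which commutes with $L(-1)$ and $f(-1)$, to obtain
\begin{equation}\label{rel}
y^u(-\tfrac32)y^v=-\big(L(-1)+h(-1)\big)y^u(-\hf)y^v-2f(-1)y^u(-\hf)x^v .
\end{equation}
The right-hand side lies in $\U$, by \eqref{GG} and because $\omega\in\U$.

Let $w\in M_n$. The $\U$--module generated by $w$ has no conformal weight below $\Delta_n$. So the mode of \eqref{rel} which lowers the weight by $2n$ annihilates $w$:
$$\sum_{r+s=2n}:\!y^u(r)y^v(s)\!:w=0 .$$
The bracket $[y^u(r),y^v(s)]$ is a multiple of $f(2n)$, which annihilates $w$. So each summand equals $y^u(r)y^v(s)w=-y^v(s)y^u(r)w$. By Lemma \ref{lower}, it vanishes unless $r,s\le n+\hf$. The two remaining summands are $P_uP_vw$ and $-P_vP_uw$.
\end{proof}

A relation equivalent to \eqref{rel}, for $u=\xi$ and $v=\eta$, was obtained by a lattice computation in \cite[Section 5]{A16}.

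\begin{prop}\label{sing}
For every $n\ge0$, $M_n\cong S^nE$ as an $SL(E)$--module.
\end{prop}

\begin{proof}
Attach to $w\in M_n$ the multilinear form
$$(u_1,\dots,u_n)\mapsto P_{u_1}\cdots P_{u_n}w\in M_0=\C\vac .$$
It is symmetric by Lemma \ref{commute}, and it is non-zero for $w\ne0$ by Lemma \ref{lower}. This embeds $M_n$ equivariantly into the irreducible module $(S^nE)^*\cong S^nE$. It remains to show that $M_n\neq0$.

Suppose that $M_n=0$. Then $M_m=0$ for all $m\geq n$, by Lemma \ref{lower}. The eigenspaces of $H$ are $\hg_0$--submodules, so \eqref{meets} shows that $H$ has finitely many eigenvalues on $V$. Let $w\neq0$ be an eigenvector for the largest one. All modes of $x^\xi$ annihilate $w$, because they raise the eigenvalue. Hence, for all large $r$,
$$0=[x^\xi(-r),y^\eta(r)]w=\big(L(0)-rh(0)+k(r^2-\tfrac14)\big)w .$$
The coefficient of $r^2$ gives $w=0$, a contradiction.
\end{proof}

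\subsection{The decomposition}
We need the usual contravariant form. The defining relations show that
$$L(m)\mapsto L(-m),\qquad t(m)\mapsto-t(-m),\qquad a^u(r)\mapsto a^u(-r)$$
extends to an anti-involution $\theta$ of the associative algebra $\mathcal A$. Through $\theta$, the graded dual of $V$ is an irreducible $\mathcal A$--module. Like $V$, it is generated by a vector annihilated by all non-negative modes, so it is isomorphic to $V$. Thus $V$ has a unique bilinear form with $\langle\vac\vert\vac\rangle=1$ and $\langle Av\vert w\rangle=\langle v\vert\theta(A)w\rangle$ for $A\in\mathcal A$, and this form is non-degenerate. It is $SL(E)$--invariant by uniqueness, since $\theta$ commutes with $SL(E)$.

\begin{theorem}[{cf.\ \cite[Theorem 4.5(2)]{AW}, \cite{CGL}, \cite{ACGY}}]\label{dec}
As a module for $SL(E)$ and $\hg_0$,
$$\V\cong\bigoplus_{n=0}^\infty S^nE\otimes L^{\g_0}_{k}(n\omega_1).$$
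In particular $\U=L_k(\g_0)$, and as $L_{k}(\g_0)$--modules
$$L_{k}(\g)\cong\V\cong\bigoplus_{n=0}^\infty(n+1)\,L^{\g_0}_{k}(n\omega_1).$$
\end{theorem}

\begin{proof}
Write the isotypic decomposition for $SL(E)$ as $V=\bigoplus_n S^nE\otimes W_n$, where the $W_n$ are $\hg_0$--modules. By Proposition \ref{sing}, $M_n=S^nE\otimes w_n$ for some $0\neq w_n\in W_n$, and up to a scalar $w_n$ is the only singular vector of $W_n$. Hence the lowest weight space of $W_n$ is $U(\g_0)w_n$. By \eqref{meets}, every non-zero submodule of $W_n$ contains $w_n$. So $W_n'=U(\hg_0)w_n$ is irreducible, that is, $W'_n\cong L_k^{\g_0}(n\omega_1)$.

Distinct isotypic components are orthogonal, and so are distinct weight spaces. The form is therefore non-degenerate on each weight space of $S^nE\otimes W_n$. The lowest of these spaces contains $M_n$ and lies in $S^nE\otimes W_n'$. So the orthogonal complement of $S^nE\otimes W_n'$ in $S^nE\otimes W_n$ is a $\hg_0$--submodule which meets $M_n$ trivially. By \eqref{meets} it is zero, and $W_n=W_n'$.

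The summand with $n=0$ is $U(\hg_0)\vac=\U$. The assertion for $L_k(\g)$ follows from Theorem \ref{iso}.
\end{proof}

\section{The screening realization of $L_{-3/2}(\mathfrak{osp}(1\vert2))$}\label{sec-screening}

In \cite{AW}, the screening description is a step towards Theorems \ref{duality} and \ref{dec}. Although we did not need it, it also has a short proof, which avoids the Virasoro decomposition of $\overline F$. The method follows the simplicity argument in \cite[Section 6]{A16} and the use of the Casimir element in \cite[Section 6]{AW}.

\subsection{Realization}
Let $\alpha,c,d$ be vectors whose only non-zero products are $\langle\alpha,\alpha\rangle=1$ and $\langle c,d\rangle=2$. Set $\mu=\frac d2+\frac k4c$ and $\nu=\frac d2-\frac k4c$. Let
$$F=V_{\Z\alpha},\qquad \overline F=\Ker_F(e^{\alpha}_0-e^{-\alpha}_0),\qquad \Pi(0)^{1/2}=M_{c,d}(1)\otimes\C[\Z\tfrac c2].$$
We use two published results.

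(a) By \cite{A19}, there is a homomorphism $\Phi:V^k(\g)\to\overline F\otimes\Pi(0)^{1/2}$ which, in lattice notation, satisfies
\begin{align*}
h&\mapsto2\mu(-1)\vac,\qquad x\mapsto e^{\alpha+c/2}+e^{-\alpha+c/2},\\
y&\mapsto(\nu+\hf\alpha)(-1)e^{-\alpha-c/2}+(\nu-\tfrac32\alpha)(-1)e^{\alpha-c/2},\\
\omega_{sug}&\mapsto\big(\hf\alpha(-1)^2+\hf\alpha(-2)+\hf c(-1)d(-1)-\hf d(-2)+\tfrac k4c(-2)\big)\vac+e^{2\alpha}.
\end{align*}

Set $\sigma=\frac\alpha2+\nu$ and $S=e^\sigma_0$. The domain of $S$ is the subalgebra $\mathcal F\subset F\otimes\Pi(0)^{1/2}$ on which $Y(e^\sigma,z)$ has integral powers of $z$, and kernels of $S$ are taken in $\mathcal F$. It is the sum of the Fock spaces over $e^{i\alpha+jc/2}$ with $i\equiv j\pmod 2$. The vector $\delta=\frac c2-\alpha$ has norm $1$ and is orthogonal to $\sigma$ and $c$, while $\langle\sigma,\sigma\rangle=\langle\sigma,c\rangle=1$. Hence
$$\mathcal F=V_{\Z\delta}\otimes\big(M_{\sigma,c}(1)\otimes\C[\Z c]\big).$$

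(b) By the bosonization of the $\beta\gamma$ system (\cite{FMS}, \cite{FF}), the kernel of $S$ on the second factor is the Weyl vertex algebra, strongly generated by $e^c$ and $\sigma(-1)e^{-c}$.

\subsection{The kernel of the screening operator}

\begin{theorem}[{\cite[Theorem 4.5(1)]{AW}}]
Let $K=\Ker S\cap(\overline F\otimes\Pi(0)^{1/2})$. Then $K=\Img\Phi\cong L_k(\g)$.
\end{theorem}

\begin{proof}
We have
$$\Phi(x)=e^{c-\delta}+e^\delta,\qquad \Phi(y)=\sigma(-1)e^{\delta-c}+(\sigma-c+2\delta)(-1)e^{-\delta}.$$
Both vectors lie in $\Ker S$, by (b) and because $\langle\sigma,\sigma-c\rangle=0$. As $x,y$ generate $V^k(\g)$, we get $\Img\Phi\subset K$.

Give degree $\ell+\frac{i^2+j}2$ to the vectors of Heisenberg degree $\ell$ over $e^{i\alpha+jc/2}$. Then $\Phi$ preserves degrees and $K$ is graded. On such a vector $h(0)$ acts by $j$, which is at most twice the degree. The strong generators $e^{\delta}$, $e^{-\delta}$, $e^c$, $\sigma(-1)e^{-c}$ of $\Ker S$ have degrees $1,0,1,0$, so $K$ has no negative degrees. Hence every non-zero graded $\hg$--subquotient of $K$ contains a highest weight vector.

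On the same vectors, $L_{sug}(0)$ acts as $\ell+\frac{i^2-i+j}2$ plus the operator $e^{2\alpha}_1$, which preserves this number and is locally nilpotent. Let $\mathcal F(j)\subset\mathcal F$ be the joint generalized eigenspace of $h(0)$ and $L_{sug}(0)$ with eigenvalues $j$ and $\Delta_j$. It is given by $2\ell+i(i-1)=j(j+1)$. Thus $\mathcal F(0)=\C\vac$ and $\mathcal F(-1)=\C e^{\alpha-c/2}$. Since $e^\alpha\notin\overline F$, we have $K\cap\mathcal F(-1)=0$.

The level is critical, so the Segal--Sugawara vector
$$T=\omega_{sug}+\hf\big(y(-1)x(-1)-x(-1)y(-1)\big)\vac$$
is annihilated by all non-negative modes of $\g$. Hence $\Phi(T)\in\mathcal F(0)=\C\vac$. It has degree $2$, so $\Phi(T)=0$.

Let $w$ be a highest weight vector of weight $j\omega_1$ in a subquotient of $K$. Then $0=T_1w=\frac{j(j+1)}2w$, so $j\in\{0,-1\}$. Also $L_{sug}(0)w=\Delta_jw$, so $w$ has a representative in $K\cap\mathcal F(j)$. Therefore $w$ is the image of a multiple of $\vac$. Applied to $K/\Img\Phi$, this gives $K=\Img\Phi$. Applied to a non-zero graded ideal of $\Img\Phi$, it shows that the ideal contains $\vac$. So $\Img\Phi\cong L_k(\g)$.
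\end{proof}

\end{document}
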